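\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\dx}{\partial_x}
\newcommand{\dt}{\partial_t}
\newcommand{\jap}[1]{\langle #1\rangle}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\les}{\lesssim}
\newcommand{\cs}{c^{\mathrm s}}
\newcommand{\F}{\mathcal F}
\newcommand{\N}{\mathcal N}
\newcommand{\T}{\mathcal T}
\newcommand{\A}{\mathcal A}
\newcommand{\M}{\mathcal M}
\newcommand{\h}{\mathsf h}
\newcommand{\sa}{\mathsf a}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\title{Sharp local well-posedness of quasi-linear systems generalizing KdV}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We find, up to the endpoint, the regularity needed for large data local well-posedness of symmetric quasi-linear systems of third order. Akhunov solved these systems for data with $14$ derivatives and the weight $\jap x^2$. We show that $s>5$ derivatives suffice, with any weight $\jap x^m$, $m>\frac12$, or with a translation invariant summability condition instead of a weight. If the eigenvalues of the dispersion matrix do not cross at spatial infinity and the coefficients are slightly flatter there, then $s>\frac{19}4$ suffices. Examples of norm inflation show that none of the numbers $5$, $\frac{19}4$ and $\frac12$ can be lowered. The main tool is a maximal function estimate that allows eigenvalues of variable multiplicity.
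\end{abstract}
\maketitle

\section{Introduction}

We study the Cauchy problem
\begin{equation}\label{eq}
\begin{cases}
\dt u+a(x,t,u,u_x,u_{xx})u_{xxx}+b(x,t,u,u_x,u_{xx})u_{xx}\\
\qquad+c(x,t,u,u_x)u_x+d(x,t,u)u=f(x,t),\\
u(x,0)=u_0(x),
\end{cases}
\end{equation}
where $x\in\R$, the unknown $u$ takes values in $\R^n$, and $a,b,c,d$ are real $n\times n$ matrices.

Scalar equations of this type were solved by Craig, Kappeler and Strauss \cite{CKS} under a sign condition on $b$, and semi-linear systems by Kenig and Staffilani \cite{KS}. Akhunov \cite{Akh} adapted the work of Kenig, Ponce and Vega \cite{KPV04} on Schr\"odinger equations to \eqref{eq}. For symmetric positive $a$ he proved local well-posedness in the space $H^{8,2}$ with norm
\[
\norm u_{H^{14}}+\norm{\jap xu}_{H^{11}}+\norm{\jap x^2u}_{H^8},
\]
and he pointed out that this regularity is not optimal.

The later results known to us concern scalar equations. Harrop-Griffiths \cite{HG1,HG2} treated $u_t+u_{xxx}=F(u,u_x,u_{xx})$, with $F$ a polynomial, for $s>\frac92$. He used the translation invariant spaces $l^1H^s$ introduced by Marzuola, Metcalfe and Tataru \cite{MMT}, and $H^s$ when $F$ has no term $uu_{xx}$. Akhunov, Ambrose and Wright \cite{AAW} solved fully nonlinear equations in $H^7$ under a structural condition on the second order term. Mietka \cite{Mie} and Iandoli \cite{Ian} treated Hamiltonian equations. For the systems \eqref{eq} we know of no improvement of \cite{Akh}. Our purpose is to find their regularity threshold.

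Let $u=\sum u_\lambda$, $u_\lambda=P_\lambda u$, be the Littlewood--Paley decomposition over $\lambda=1,2,4,\dots$. Waves of frequency $\lambda$ move with speed about $\lambda^2$, so decay is measured on that scale. For $m\ge0$ we set
\begin{align*}
\norm u_{H^s_m}^2&=\sum_\lambda\lambda^{2s}\norm{\jap{x/\lambda^2}^mu_\lambda}_{L^2}^2\approx\norm u_{H^s}^2+\norm{\jap x^mu}_{H^{s-2m}}^2,\\
\norm u_{l^1H^s}^2&=\sum_\lambda\lambda^{2s}\Big(\sum_{i\in\mathbb Z}\norm{u_\lambda}_{L^2([i\lambda^2,(i+1)\lambda^2])}\Big)^2 .
\end{align*}
Then $H^s_m\subset l^1H^s\subset H^s$ for $m>\frac12$, and $H^{8,2}=H^{14}_0\cap H^{13}_1\cap H^{12}_2$.

\subsection*{Coefficient assumptions}
Let $z$ stand for the arguments $(u,u_x,u_{xx})$, and let $a^0,b^0,c^0,d^0$ be the coefficients at $z=0$. Write $\cs$ and $c^\dagger$ for the symmetric and antisymmetric parts of $c^0$.
\begin{itemize}
\item[(NL1)] \emph{Dispersion.} The matrix $a$ is symmetric. For each $M$ there is $\nu_M>0$ such that $a(x,0,z)\ge\nu_M$ for $x\in\R$, $|z|\le M$.
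\item[(NL2)] \emph{Regularity.} For $i\le1$ and $|\alpha|\le J$, the derivatives $\dt^i\partial_{x,z}^\alpha$ of $a,b,c,d$ are continuous, and bounded on each set $\R\times[-1,1]\times\{|z|\le M\}$.
\item[(NL3)] \emph{Decay of the linear part.} For some $\delta\in(\frac12,1]$ and all $|t|\le1$,
\[
|\dx a^0|+|\dt\dx a^0|+|b^0|+|c^\dagger|^2\le C\jap x^{-2\delta}.
\]
\end{itemize}
These conditions follow from those of \cite{Akh}. By (NL3), the limits $a_\pm(t)=\lim_{x\to\pm\infty}a^0(x,t)$ exist and are $C^1$. In part of the theorem we also assume:
\begin{itemize}
\item[(NL4)] \emph{No crossing at infinity.} The number of distinct eigenvalues of each of $a_+(t)$, $a_-(t)$ is independent of $t$. Moreover $\delta\ge\frac78$ and $|\dx\cs|\le C\jap x^{-3/4}$.
\end{itemize}
For instance, (NL4) holds whenever the coefficients have no explicit dependence on $x$ and $t$.

\subsection*{Main Theorem}
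\begin{theorem}\label{thm:main}
Assume (NL1)--(NL3) with $J\ge19$ and $J>s+3$.
\begin{itemize}
\item[(i)] For $s>5$, the problem \eqref{eq} is locally well-posed in $H^s_m$ for $\frac12<m\le2$. If $f=0$, it is also locally well-posed in $l^1H^s$.
\item[(ii)] If (NL4) holds, then \eqref{eq} is locally well-posed in $H^s_1$ for $s>\frac{19}4$.
\end{itemize}
\end{theorem}

With $E$ denoting the space in question, this means the following.
\begin{enumerate}
\item \emph{Existence.} For each $R$ there is $T>0$ such that all data with $\norm{u_0}_E+\norm f_{L^1_tE}<R$ have a solution $u\in C([0,T];E)$ satisfying
\begin{equation}\label{class}
\sum_{q\in\mathbb Z}\ \sum_{k=0}^3\norm{\dx^ku}_{L^\infty([q,q+1]\times[0,T])}<\infty .
\end{equation}
The time $T$ depends only on $R$, $E$ and the bounds in the assumptions.
\item \emph{Uniqueness.} No other solution in $L^\infty([0,T];H^4)$ satisfies \eqref{class}.
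\item \emph{Continuous dependence.} The map $(u_0,f)\mapsto u$ is continuous from this ball to $C([0,T];E)$.
\item \emph{Persistence of regularity and decay.} Let $m'\ge0$ and $2m'+1<s'<J-2$. If also $u_0\in H^{s'}_{m'}$ and $f\in L^1_tH^{s'}_{m'}$, then $u\in C([0,T];H^{s'}_{m'})$.
\end{enumerate}

We say that \eqref{eq} has \emph{norm inflation} in $H^s_m$ if there are times $T_j\to0$ and solutions $u^j$ on $[0,T_j]$, with $f=0$ and Schwartz data, such that
\[
\norm{u^j(0)}_{H^s_m}\to0,\qquad\norm{u^j(T_j)}_{H^s}\to\infty .
\]
The solutions in the next theorem are smooth in $x$ and satisfy \eqref{class}.

\begin{theorem}\label{thm:sharp}
There are systems satisfying (NL1)--(NL3) for every $J$, with coefficients independent of $x$, that have the following properties.
\begin{itemize}
\item[(a)] One system, with $n=10$, has norm inflation in $H^s_m$ for all $s<5$ and $m\ge0$.
\item[(b)] One system, with $n=4$, satisfies (NL4) and has norm inflation in $H^s_m$ for all $s<\frac{19}4$ and $m\ge0$.
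\item[(c)] One system, with $n=2$, satisfies (NL4) and has norm inflation in $H^s_m$ for all $s$ and $0\le m\le\frac12$.
\end{itemize}
\end{theorem}

Some comments on these statements are in order.

Since $H^s_1\subset l^1H^s$, parts (a) and (b) also apply to $l^1H^s$. Thus $5$ is the threshold for the class of systems in \cite{Akh}, and $\frac{19}4$ is the threshold under (NL4). We do not decide the endpoints $s=5$ and $s=\frac{19}4$, and we prove uniqueness only in the class \eqref{class}. That class contains $L^\infty_tH^{8,2}$, so the solutions of \cite{Akh} persist for a time controlled by the low norm. The scalar results quoted above use additional structure and are not contained in Theorem \ref{thm:main}. Negative times are reached by the reflection $(x,t)\mapsto(-x,-t)$.

The two exponents arise as follows. A packet of frequency $2\lambda$ in $u_{xx}$, with amplitude much larger than $\lambda^{-3}$, can amplify a resonant wave of frequency $\lambda$. If the packet has width $L$, its $H^s$ norm is about $\lambda^{s-5}L^{1/2}$. For the Airy flow a packet survives for unit time only if $L\gtrsim\lambda^{1/2}$, which gives $\frac{19}4$. A $C^1$ matrix $a(t)$ with crossing eigenvalues can cancel the dispersion and allow $L$ to be an arbitrarily small power of $\lambda$, which gives $5$. The resonance is the one between dispersion coefficients in ratio $4$, familiar from the Majda--Biello system \cite{Oh,YZ}. To cancel the dispersion we use iterated commutators, as in the ensemble control theory of Khaneja and Li \cite{KL}.

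For well-posedness we pair local smoothing with a maximal function estimate, as Kenig, Ponce and Vega \cite{KPV91} did for KdV. Local smoothing comes from an exponential weight, as in \cite{Akh}. The new ingredient is the maximal function estimate for matrix coefficients, Theorem \ref{thm:max}. Its proof uses time intervals depending on the frequency \cite{BGT,KT}, a phase space transform \cite{Tat}, and C\'ordoba's method of counting overlaps of tubes \cite{Cor}. We use the existence theorem of \cite{Akh} to produce regular solutions.

Section \ref{sec:lin} contains the linear estimates and the proof of Theorem \ref{thm:sharp}. In Section \ref{sec:unif} we bound regular solutions on a time interval determined by the low norm. Section \ref{sec:lim} completes the proof of Theorem \ref{thm:main}.

\subsection*{Notation}
We write $A\les B$ for $A\le CB$, and $\jap x=(1+x^2)^{1/2}$. The symbol of $P_\lambda$ is supported in $\lambda/2\le|\xi|\le2\lambda$, or in $|\xi|\le2$ if $\lambda=1$. We write $\mu\sim\lambda$ for $\lambda/8\le\mu\le8\lambda$, and put $\tilde u_\lambda=\sum_{\mu\sim\lambda}u_\mu$. The time interval is $I=[0,T]$ with $T\le1$. The norm $\norm g_{\ell^pL^r}$ is the $\ell^p$ norm, over $q\in\mathbb Z$, of $\norm g_{L^r([q,q+1]\times I)}$. In $L^pL^2$ the first norm is in time.

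\section{Linear estimates}\label{sec:lin}

We treat all the spaces at once. A \emph{weight} is a family $\omega=(\omega_\lambda)$ of positive $C^2$ functions of $x$ such that, for some $C$ and $1<r_1\le r_2<J-2$,
\begin{equation}\label{weight}
\begin{gathered}
|\dx^i\omega_\lambda|\le C\lambda^{-2i}\omega_\lambda\quad(i=1,2),\qquad
\omega_\lambda(y)\le C\jap{(x-y)/\lambda^2}^C\omega_\lambda(x),\\
2^{r_1}\le\omega_{2\lambda}/\omega_\lambda\le2^{r_2}.
\end{gathered}
\end{equation}
It has \emph{order $s$} if also $\omega_\lambda\gtrsim\lambda^s$ and $\norm{\omega_\lambda^{-1}}_{L^2}\les\lambda^{1-s}$. For example, $\lambda^s\jap{x/\lambda^2}^m$ is a weight if $m\geq 0$ and $2m+1<s<J-2$, and it has order $s$ if $m>\frac12$. We define
\begin{gather*}
\norm u_{H_\omega}^2=\sum_\lambda\norm{\omega_\lambda u_\lambda}_{L^2}^2,\qquad
\norm u_X^2=\sum_\lambda\norm{u_\lambda}_{X_\lambda}^2,\\
\norm v_{X_\lambda}=\norm{\omega_\lambda v}_{L^\infty L^2}+\lambda\norm{\omega_\lambda v}_{\ell^\infty L^2},\\
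\norm G_{Y_\lambda}=\inf_{G=G_1+G_2}\big(\norm{\omega_\lambda G_1}_{L^1L^2}+\lambda^{-1}\norm{\omega_\lambda G_2}_{\ell^1L^2}\big).
\end{gather*}

The first estimate concerns an operator $L=\sum_{k=0}^3A_k(x,t)\dx^k$ with the following properties on $\R\times I$.
\begin{itemize}
\item[(L1)] $A_3$ is symmetric and $0<\nu\le A_3\le C$.
\item[(L2)] We have $|\dx A_3|+|A_2|+|A_1-\cs|^2+|A_0-d^0|^2\le C\rho(x)$, where $\rho>0$, $\norm\rho_{L^1\cap L^\infty}\le C$, $|\rho'|\le C\rho$ and $\rho(y)\le C\jap{x-y}^2\rho(x)$.
\end{itemize}

\begin{theorem}\label{thm:lin}
Assume (L1) and (L2).
\begin{itemize}
\item[(a)] If $v\in L^\infty H^4$ and $\dt v+Lv=g$, then
\[
\norm v_{L^\infty H^1}\les\norm{v(0)}_{H^1}+\norm g_{L^1H^1}.
\]
\item[(b)] Let $\omega$ be a weight, and let $T$ be small in terms of the constants above. If $\norm u_X<\infty$ and $\dt u_\lambda+P_\lambda L\tilde u_\lambda=G_\lambda$ for all $\lambda$, then
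\[
\norm u_X^2\les\norm{u(0)}_{H_\omega}^2+\sum_\lambda\norm{G_\lambda}_{Y_\lambda}^2 .
\]
\end{itemize}
\end{theorem}

The second estimate supplies the function $\rho$ in the nonlinear problem. There are two cases.
\begin{itemize}
\item[] \emph{Case I.} The weight is any weight of order $s$. We put $\kappa=\frac12$, $s_*=5$ and $\norm g_*=\norm g_{\ell^1L^\infty}$.
\item[] \emph{Case II.} (NL4) holds and $\omega_\lambda=\lambda^s\jap{x/\lambda^2}$. We put $\kappa=1$, $s_*=\frac{19}4$ and $\norm g_*=\norm{\jap xg}_{\ell^2L^\infty}$.
\end{itemize}
In both cases $s_*=\frac{21}4-\frac\kappa2$ and $\norm g_{\ell^1L^\infty}\les\norm g_*$. Set
\[
N_\lambda(v)=\lambda^3\norm v_{\ell^1L^\infty}+\lambda^2\norm v_*,\qquad\h(x)=\min(\jap x,\lambda^2).
\]

\begin{theorem}\label{thm:max}
Let $a^0\ge\nu>0$ on $\R\times I$ and let $\lambda\ge2$. Suppose that $v$ has spatial frequencies in $\lambda/2\le|\xi|\le2\lambda$ and
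\[
\dt v+a^0v_{xxx}+\cs v_x=F_1+F_2+F_3,
\]
with $F_3=0$ in Case II. Then
\begin{multline*}
N_\lambda(v)\les\lambda^{s_*-s}(\log\lambda)^2\Big(\norm v_{X_\lambda}+\norm{\omega_\lambda F_1}_{L^1L^2}\\
+\lambda^{-2}\norm{\h^\kappa\omega_\lambda F_2}_{L^2L^2}+\lambda^{s-2}\norm{F_3}_{\ell^1L^2}\Big).
\end{multline*}
\end{theorem}

We first give the examples, which show what these estimates have to overcome. They use Theorems \ref{thm:main} and \ref{thm:lin}, whose proofs do not depend on them.

\subsection{Necessity of the regularity}
Here we prove Theorem \ref{thm:sharp}(a) and (b). Let $v$ take values in $\C^N$, and let $w$ take values in the complex symmetric $N\times N$ matrices. Consider
\begin{equation}\label{ex}
\begin{aligned}
&w_t+\tfrac18\big(\sa(t)w_{xxx}+w_{xxx}\sa(t)^T\big)=0,\\
&v_t+\sa(t)v_{xxx}+\beta(w_{xx})\overline{v_{xxx}}=0.
\end{aligned}
\end{equation}
The matrix $\sa$ is Hermitian and $C^1$, with $|\sa-\mathrm{Id}|\le\frac14$ and $|\sa'|\le1$. The map $\beta$ is smooth, takes complex symmetric values of norm at most $\frac14$, and is the identity near $0$.

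For the real part of the Hermitian inner product, both $w\mapsto\sa w+w\sa^T$ and $v\mapsto\sa v+\beta\bar v$ are symmetric and uniformly positive. Hence \eqref{ex} is a real system satisfying (NL1)--(NL3), with $n=4$ if $N=1$ and $n=10$ if $N=2$.

Fix a time $t_0$ and the unit vector $e=(1,0,\dots)^T$. Let $S(t,\xi)$ be the unitary solution of $\dt S=i\xi^3\sa(t)S$, $S(t_0,\xi)=\mathrm{Id}$. Then
\begin{equation}\label{square}
\hat w(t,2\xi)=S(t,\xi)\hat w(t_0,2\xi)S(t,\xi)^T .
\end{equation}
We need coefficients $\sa=\sa_\lambda$ and bandwidths $\Delta=\Delta(\lambda)\in[\lambda^{-1},1]$ for which packets do not disperse. Precisely, with $g(t)=S(t,\lambda)e$, we require
\begin{equation}\label{coherent}
\sup_{t_0\le t\le t_0+1}\big|S(t,\lambda+\Delta z)e-e^{3i\lambda^2\Delta z(t-t_0)}g(t)\big|\to0\quad\text{as }\lambda\to\infty
\end{equation}
for each $z\in\R$. For $N=1$ and $\sa=1$ this holds with $\Delta=\lambda^{-1/2}/\log\lambda$.

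\begin{lemma}\label{lem:control}
Let $N=2$, $0<\theta<1$ and $\Delta=\lambda^{-\theta}$. Then \eqref{coherent} holds for some smooth Hermitian $\sa_\lambda(t)$ that tend to $\mathrm{Id}$ in $C^1(\R)$.
\end{lemma}

\begin{proof}
Fix an integer $k>2/\theta$ and put $\sigma=\operatorname{diag}(1,-1)$. We first find a smooth $1$-periodic Hermitian $D(t)$ such that the solution of $Y'=i\zeta D(t)Y$, $Y(0)=\mathrm{Id}$, satisfies
\begin{equation}\label{mono}
Y(1)=e^{-i\zeta^2\sigma}+O(|\zeta|^k)\quad\text{as }\zeta\to0 .
\end{equation}
Let $\mathcal G$ be the group of functions of $\zeta$ that are finite products of factors $e^{\zeta Z}$, $Z\in\mathfrak{su}(2)$. Each element of $\mathcal G$ occurs as $Y(1)$: take for $iD$ a sum of the matrices $Z$ times bump functions of integral one with consecutive disjoint supports.

Every element of $\mathfrak{su}(2)$ is a Lie bracket. Taking group commutators and using induction on $j$, we see that $\mathcal G$ contains an element $\mathrm{Id}+\zeta^jZ+O(\zeta^{j+1})$ for each $j\ge1$ and $Z\in\mathfrak{su}(2)$. Now suppose that $Y\in\mathcal G$ and $e^{i\zeta^2\sigma}Y=\mathrm{Id}+\zeta^jZ+O(\zeta^{j+1})$. Then $Z\in\mathfrak{su}(2)$, so we can remove the term $\zeta^jZ$ by multiplying $Y$ on the right by an element of $\mathcal G$. Starting from $Y=\mathrm{Id}$, we reach \eqref{mono}.

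Put $\varrho=\Delta^{1/2}$, $\tau=(3\lambda\varrho^2)^{-1}$ and $D_\tau(t)=D((t-t_0)/\tau)$. Define a unitary matrix $G$ and the coefficient by
\[
G'=i\lambda^2\varrho\,GD_\tau,\quad G(t_0)=\mathrm{Id},\qquad\sa_\lambda=\mathrm{Id}+\frac\varrho\lambda GD_\tau G^* .
\]
In $\sa_\lambda'$ the two terms containing $G'$ cancel. Hence $|\sa_\lambda'|\les\varrho/(\lambda\tau)=3\varrho^3$, and $\sa_\lambda\to\mathrm{Id}$ in $C^1$. Differentiation shows that
\[
S(t,\xi)=e^{i\xi^3(t-t_0)}G(t)\,Y\Big(\frac{t-t_0}\tau\Big),\qquad\text{with }\zeta=(\xi^3-\lambda^3)\frac{\varrho\tau}\lambda .
\]
For $\xi=\lambda+\Delta z$ we have $\zeta=\varrho z+O(\varrho^3/\lambda)$, and therefore
\[
\xi^3-\lambda^3-\zeta^2/\tau=3\lambda^2\Delta z+O(\varrho^6).
\]
There are at most $1/\tau$ full periods in unit time. By \eqref{mono} and unitarity,
\[
Y\Big(\frac{t-t_0}\tau\Big)e=e^{-i\zeta^2(t-t_0)/\tau}e+O(\varrho^k/\tau+\varrho).
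\]
The error tends to zero by the choice of $k$. This proves \eqref{coherent}.
\end{proof}

\emph{Amplification.} Fix a large integer $j$ and a time $T\le\frac12$, and put $\Gamma=j/T$ and $t_0=Te^{-j^2}$. Suppose that on $[t_0,T]$ the coefficient $\sa$ equals a family $\sa_\lambda$ satisfying \eqref{coherent}. On $[0,t_0]$ we use only its general bounds. Below, $o(1)$ refers to $\lambda\to\infty$ with $j$ and $T$ fixed.

Take a real Schwartz function $p$ with $\hat p$ compactly supported and $p\ge1$ on $[-1,1]$. Put $x'=\Delta(x+3\lambda^2(t-t_0))$. Let $w$ solve the first equation of \eqref{ex} with
\[
w_{xx}(x,t_0)=i\Gamma\lambda^{-3}p(\Delta x)e^{2i\lambda x}ee^T .
\]
Estimating the Fourier transform in $L^1$ by \eqref{square}, we get $|w_{xx}|\les\Gamma\lambda^{-3}$ and $|\dt w_{xx}|\les\Gamma$ on $[0,T]$. In particular $\beta(w_{xx})=w_{xx}$ for large $\lambda$. By \eqref{coherent} and dominated convergence, uniformly on $\R\times[t_0,T]$,
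\begin{equation}\label{pump}
w_{xx}=i\Gamma\lambda^{-3}\big(p(x')e^{2i\lambda x}gg^T+o(1)\big).
\end{equation}

For $t\ge t_0$ define
\[
v^{\rm ap}=\Delta^{1/2}e^{\Gamma(t-t_0)p(x')}p(x')e^{i\lambda x}g(t),\qquad F=\Gamma p(x')v^{\rm ap}.
\]
Let $\tilde v$ solve $\tilde v_t+\sa\tilde v_{xxx}=\mathbf 1_{t\ge t_0}F$ on $[0,T]$, with $\tilde v(t_0)=v^{\rm ap}(t_0)$. For $\xi=\lambda+\Delta z$ and $t,t'\in[t_0,T]$, unitarity and \eqref{coherent} give
\[
S(t,\xi)S(t',\xi)^{-1}e^{3i\lambda^2\Delta z(t'-t_0)}g(t')=e^{3i\lambda^2\Delta z(t-t_0)}g(t)+o(1).
\]
Insert this in Duhamel's formula and use dominated convergence in $z$. We obtain
\[
\tilde v=v^{\rm ap}+o(1),\qquad\lambda^{-3}\tilde v_{xxx}=-iv^{\rm ap}+o(1)\qquad\text{in }L^\infty([t_0,T];L^2).
\]
Since $g^T\bar g=1$, this and \eqref{pump} yield $F+w_{xx}\overline{\tilde v_{xxx}}=o(1)$ in the same space. On $[0,t_0]$ we have $\norm{w_{xx}\overline{\tilde v_{xxx}}}_{L^2}\les\Gamma$. So $\tilde v$ solves the second equation of \eqref{ex} up to an error of size $O(\Gamma t_0)+o(1)$ in $L^1L^2$.

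That equation is linear in $v$. It has the form $v_t+A(x,t)v_{xxx}=0$ with $A$ real symmetric, $\frac12\le A\le\frac32$ and $|A_t|\les\Gamma$. Repeated use of Theorem \ref{thm:main} gives a solution $v$ on $[0,T]$ with $v(0)=\tilde v(0)$; by linearity the time step does not depend on the data. If $r_t+Ar_{xxx}=E$, then
\[
\frac d{dt}\int A^{-1}r\cdot r=\int(A^{-1})_tr\cdot r+2\int A^{-1}E\cdot r .
\]
Gronwall's inequality therefore gives
\[
\norm{v-\tilde v}_{L^\infty L^2}\le Ce^{Cj}\big(je^{-j^2}+o(1)\big)\le1
\]
for large $j$ and then large $\lambda$. The function $v^{\rm ap}(T)$ has $L^2$ norm at least $e^{j/2}$, and its Fourier transform concentrates in $|\xi-\lambda|\le\lambda/2$. Hence $\norm{v(T)}_{H^s}\gtrsim_s\lambda^se^{j/2}$.

The data at time $0$ have frequencies within $O(\Delta)$ of $\lambda$ and $2\lambda$. On that band $|\partial_\xi^kS|\les_k\lambda^{2k}$. Thus
\begin{equation}\label{data}
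\norm{v(0)}_{H^s_m}\les_{s,m}\lambda^s,\qquad\norm{w(0)}_{H^s_m}\les_{s,m}\Gamma\lambda^{s-5}\Delta^{-1/2}.
\end{equation}
Multiply $v$ by $\lambda^{-s}e^{-j/4}$. This gives norm inflation as $j\to\infty$, provided that $T=T_j\to0$ and that the last quantity in \eqref{data} tends to zero.

For (b), take $N=1$, $\sa=1$, $T_j=1/j$ and $\Delta=\lambda^{-1/2}/\log\lambda$, with $\lambda=\lambda_j$ sufficiently large.

For (a), take $N=2$ and define $t_j=T_je^{-j^2}$, $T_{j+1}=t_j/8$, starting from a large $j$. Choose cutoffs $\chi_j$ equal to $1$ on $[t_j,T_j]$ and supported in the disjoint intervals $[t_j/2,2T_j]$. Apply Lemma \ref{lem:control} with $t_0=t_j$ and $\theta=1/j$. Take $\lambda_j\ge(j/T_j)^j$ so large that the argument above applies and $\norm{\chi_j(\sa_{\lambda_j}-\mathrm{Id})}_{C^1}\le2^{-j-2}$. Then
\[
\sa=\mathrm{Id}+\sum_j\chi_j(\sa_{\lambda_j}-\mathrm{Id})
\]
is a single admissible coefficient. By \eqref{data}, $\norm{w(0)}_{H^s_m}\les\lambda_j^{s-5+2/j}$, which tends to zero for every $s<5$. \qed

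\subsection{Necessity of decay}
Theorem \ref{thm:sharp}(c) follows from the geometric optics argument of \cite{Miz} and \cite[Section 2.2]{Akh}. Consider the real system
\[
w_t+w_{xxx}=0,\qquad v_t+v_{xxx}+wv_{xx}=0 .
\]
Let $0\le\chi\in C_0^\infty((1,2))$ be nonzero, and take $w_0=j^{-3/4}\sum_{i=1}^j2^{-i}\chi(2^{-i}x)$. Then $w_0\to0$ in every $H^s_{1/2}$, while $K_j=\int w_0\to\infty$.

Fix $j$. Choose a real $p\in C_0^\infty$ with $\norm p_{L^2}=1$, supported to the right of the support of $w_0$, and put
\[
v^{\rm ap}=\cos(\lambda x+\lambda^3t)\,p(x+3\lambda^2t)\exp\Big(\frac13\int_x^\infty w_0\Big).
\]
At a time $T=C_j\lambda^{-2}$ the packet has crossed the support of $w_0$, and its amplitude has been multiplied by $e^{K_j/3}$. On $[0,T]$ we have $w-w_0=O_j(\lambda^{-2})$, so the error of $v^{\rm ap}$ in the equation is $O_j(\lambda^2)$ in $H^1$.

By Theorem \ref{thm:lin}(a), the solution $v$ with the same data differs from $v^{\rm ap}$ by $O_j(1)$ in $H^1$. For large $\lambda$ we conclude that $\norm{v(0)}_{H^s_{1/2}}\les\lambda^s$ and $\norm{v(T)}_{H^s}\gtrsim\lambda^se^{K_j/3}$. It remains to multiply $v$ by $\lambda^{-s}e^{-K_j/6}$. \qed

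\subsection{Proof of Theorem \ref{thm:lin}}
Write $A=A_3$ and $\phi(x)=\int_{-\infty}^x\rho$. We choose a large constant $K$ below. Constants that may depend on it are written $C_K$.

\emph{Part (a).} Let $W=e^{K\phi}$. Then
\[
\frac12\frac d{dt}\int W|v_x|^2=\int(Wv_x)_x\cdot Lv+\int Wv_x\cdot g_x .
\]
By the symmetry of $A$,
\[
\int(Wv_x)_x\cdot Av_{xxx}=-\int\Big(\frac32W_xA+\frac12WA_x\Big)v_{xx}\cdot v_{xx}-\int(W_xA)_xv_x\cdot v_{xx}.
\]
The term $\cs v_x+d^0v$ in $Lv$ contributes at most $C_K\norm v_{H^1}^2$, after an integration by parts. We bound the other terms by (L2) and Cauchy's inequality. The result is
\[
\frac12\frac d{dt}\int W|v_x|^2+\Big(\frac32\nu K-C\Big)\int\rho W|v_{xx}|^2\le C_K\norm v_{H^1}\big(\norm v_{H^1}+\norm g_{H^1}\big).
\]
Also $\int Av_{xxx}\cdot v=\int A_x(\frac12v_x\cdot v_x-v_{xx}\cdot v)$, whence
\[
\frac d{dt}\norm v_{L^2}^2\le\int\rho|v_{xx}|^2+C\norm v_{H^1}\big(\norm v_{H^1}+\norm g_{L^2}\big).
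\]
Take $K$ large, add the two inequalities, and apply Gronwall's inequality.

\emph{Part (b).} Let $\A g=(\lambda\jap{\lambda\,\cdot}^{-p})*|g|$, with $p$ a large fixed number. The function $v=u_\lambda$ solves $v_t+Av_{xxx}+\cs v_x=G_\lambda-H_\lambda$, where
\[
H_\lambda=[P_\lambda,A]\dx^3\tilde u_\lambda+[P_\lambda,\cs]\dx\tilde u_\lambda+P_\lambda\big(A_2\dx^2+(A_1-\cs)\dx+A_0\big)\tilde u_\lambda .
\]
Since $|A(x)-A(y)|\les|x-y|\jap{x-y}^2\rho(x)$, the kernel of $P_\lambda$ gives
\begin{equation}\label{H}
|H_\lambda|\les(\lambda^2\rho+\lambda\rho^{1/2}+1)\A\tilde u_\lambda\les(\lambda^2\rho+1)\A\tilde u_\lambda .
\end{equation}
Frequency localization gives $|\dx^kv|\les\lambda^k\A v$, and also $\lambda|v|\les\A v_x$ if $\lambda\ge2$. For a function $W(x)$, integration by parts yields
\begin{equation}\label{identity}
\begin{split}
\frac12\frac d{dt}\int W|v|^2+\frac32\int W_xAv_x\cdot v_x
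={}&\int WA_x\Big(v_{xx}\cdot v-\frac12v_x\cdot v_x\Big)-\int(W_xA)_xv_x\cdot v\\
&+\frac12\int(W\cs)_xv\cdot v+\int W(G_\lambda-H_\lambda)\cdot v .
\end{split}
\end{equation}
Set
\begin{gather*}
y_\lambda=\lambda^2\int_I\!\int\rho\,\omega_\lambda^2e^{K\phi}|u_\lambda|^2,\\
\mathcal D_\lambda=\norm{\omega_\lambda u_\lambda(0)}_{L^2}^2+T\sum_{\mu\sim\lambda}\norm{u_\mu}_{X_\mu}^2+\norm{G_\lambda}_{Y_\lambda}\norm{u_\lambda}_{X_\lambda}.
\end{gather*}

First take $W=\omega_\lambda^2e^{K\phi}$. If $\lambda\ge\lambda_0=2+K\norm\rho_{L^\infty}e^{K\norm\rho_{L^1}}$, then $e^{K|\phi(x)-\phi(y)|}\le3\jap{\lambda(x-y)}$. For such $\lambda$, the operator $\A$ is therefore bounded on $L^2(\rho W\,dx)$ uniformly in $K$. By \eqref{weight},
\[
W_x=(K\rho+O(\lambda^{-2}))W,\qquad|(W_xA)_x|\le C_K(\rho+\lambda^{-2})W .
\]
Integrate \eqref{identity} in time. The second term on the left controls $cKy_\lambda$, up to $C_K\mathcal D_\lambda$. The term with $(W_xA)_x$ is absorbed by Cauchy's inequality. The terms with $A_x$ and $H_\lambda$ are bounded using (L2) and \eqref{H}. We obtain
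\begin{equation}\label{step}
\norm{\omega_\lambda u_\lambda}_{L^\infty L^2}^2+Ky_\lambda\le C\sum_{\mu\sim\lambda}y_\mu+C_K\mathcal D_\lambda ,
\end{equation}
with $C$ independent of $K$. For $\lambda<\lambda_0$ this inequality holds as well, because derivatives then cost only a factor $C_K$.

Next take $W=\omega_\lambda^2(\pi+\arctan(x-q))$ with $q\in\mathbb Z$. The same computation bounds $\lambda^2\int_I\int\jap{x-q}^{-2}\omega_\lambda^2|u_\lambda|^2$ by the right side of \eqref{step}, uniformly in $q$. So we may replace the first term of \eqref{step} by $\norm{u_\lambda}_{X_\lambda}^2$.

Now sum over $\lambda$. All the sums are finite, since $y_\lambda\le C_K\norm{u_\lambda}_{X_\lambda}^2$. Choose $K$ large to absorb $\sum y_\mu$, then $T$ small, and apply Cauchy's inequality to the term containing $G_\lambda$. \qed

\subsection{Proof of Theorem \ref{thm:max}}
We show that on suitable boxes the mass of $v$ is transported along curves in phase space, and then count the overlaps of these curves. Write $\omega$ for $\omega_\lambda$.

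\emph{Step 1: the boxes.} Cover $\R$ by $\Omega_1=[-2,2]$, the sets $\Omega_h=\{h\le|x|\le2h\}$ for dyadic $1<h<\lambda^2$, and $\Omega_{\lambda^2}=\{|x|\ge\lambda^2\}$. Fix $h$ and put
\[
\Theta=h^{\kappa+1/2},\quad\tau=\Theta\lambda^{-3},\quad\ell=\lambda^2\tau,\quad\eta=\Theta^{-1/2},\quad\Delta=\lambda\eta .
\]
Since $h\le\lambda^2$, we have
\[
\lambda\Delta^2=\tau^{-1}\ge1,\qquad h^{-1/4}\le\Delta\le\lambda,\qquad\Delta^{-1}\le\ell\le h .
\]
In Case I we also have $\Delta\ge1$ and $\ell\le\lambda$. The number $h^{1/2}\Theta^{-3/2}$ equals $h^{-1}$ in Case I and $h^{-7/4}$ in Case II. Hence (NL3) and (NL4) give
\begin{equation}\label{flat}
|\dx a^0|+\lambda^{-2}|\dx\cs|\les h^{1/2}\Theta^{-3/2}\le\eta/\ell\qquad\text{where }\jap x\gtrsim h .
\end{equation}

Divide $\Omega_h$ into intervals $B$ with integer endpoints and length comparable to $\max(\ell,1)$. Let $B^*$ be the $\ell/4$-neighborhood of $B$. These sets have bounded overlap, and $\omega$ is comparable to a constant on each. With $c>0$ small, divide $I$ into intervals $I'$ of length between $c\tau/2$ and $c\tau$. If $T<c\tau/2$, take $I'=I$.

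For $y\in B^*$ and all $x$,
\begin{equation}\label{tails}
\begin{gathered}
\frac{\omega(y)}{\omega(x)}+\frac{\h(x)}h+\frac h{\h(x)}\les\jap{\Delta(x-y)}^C,\\
|a^0(x)-a^0(y)|+\lambda^{-2}|\cs(x)-\cs(y)|\les\frac\eta\ell|x-y|\jap{\Delta(x-y)}^C .
\end{gathered}
\end{equation}
For $|x-y|\le h/4$ this follows from \eqref{weight} and \eqref{flat}. Otherwise $\Delta|x-y|\gtrsim h^{3/4}$, and we can afford any fixed power of $h$.

\emph{Step 2: clusters of eigenvalues.} Let $\Xi=\{\lambda/4\le|\xi|\le3\lambda\}$ and $\tilde a=a^0(y,t)-\xi^{-2}\cs(y,t)$. We claim that on $B^*\times\Xi\times I'$ there are at most $n$ orthogonal projections $\Pi_j(y,\xi,t)$, which sum to the identity and commute with $\tilde a$, and continuous functions $\alpha_j(t)\approx1$, such that
\begin{equation}\label{proj}
|(\tilde a-\alpha_j)\Pi_j|\les\eta,\qquad|\partial_y\Pi_j|\les\ell^{-1},\qquad|\dt\Pi_j|\les\tau^{-1}.
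\end{equation}
We use the standard fact that the spectral projection onto a group of eigenvalues, separated from the others by a gap $\gamma$, has derivative $O(|\partial\tilde a|/\gamma)$.

In Case I, let $a_*$ be the value of $a^0$ at a point of $B\times I'$. Here $\eta=h^{-1/2}$, and each of $\tau$, $\lambda^{-2}$ and $h^{-1}\max(\ell,1)$ is at most $\eta$. Hence $|\tilde a-a_*|\le C_1\eta$ on the box. Split the ordered eigenvalues of $a_*$ at every gap larger than $4C_1\eta$. Each resulting group has diameter $O(\eta)$. By Weyl's inequality, the corresponding groups of eigenvalues of $\tilde a$ stay at least $2C_1\eta$ apart. Let $\Pi_j$ be their spectral projections, and let $\alpha_j$ be an eigenvalue of $a_*$ in the $j$th group. Then \eqref{proj} follows from \eqref{flat} and $|\dt\tilde a|\les1\le\eta/\tau$.

In Case II, if $h$ is bounded then $\eta\approx1$, and we take $\Pi_1=\mathrm{Id}$, $\alpha_1=1$. If $h$ is large, then $|\tilde a-a_\pm(t)|\les h^{-3/4}=\eta$ on $B^*$, with the sign determined by $B$. Let $\alpha_j(t)$ be the distinct eigenvalues of $a_\pm(t)$. By (NL4) they are continuous and uniformly separated. The spectral projections of $\tilde a$ onto the eigenvalues near $\alpha_j(t)$ satisfy \eqref{proj}.

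\emph{Step 3: transport in phase space.} Take an even real Schwartz function $\varphi$, positive on $[-1,1]$, with $\hat\varphi$ supported in $[-\frac14,\frac14]$. Define
\[
\T_\varphi g(y,\xi)=\Delta^{1/2}\int g(x)\varphi(\Delta(x-y))e^{-i\xi(x-y)}\,dx,\qquad V=\T_\varphi v .
\]
Then $V$ is supported in $\xi\in\Xi$. We have $\T_\varphi\dx=\partial_y\T_\varphi$, and $D=\partial_y-i\xi$ satisfies $D^kV=(-\Delta)^k\T_{\varphi^{(k)}}v$. Plancherel's theorem in $\xi$ and \eqref{tails} give
\begin{equation}\label{planch}
\sum_B\norm{\omega\T_\varphi g}_{L^2(B^*\times\R)}^2\les\norm g_h^2:=\int\min\Big(\frac\h h,\frac h\h\Big)^2\omega^2|g|^2\,dx .
\end{equation}
The same holds with a derivative of $\varphi$ in place of $\varphi$.

Apply $\T_\varphi$ to the equation, and replace the coefficients at $x$ by their values at $y$. By Plancherel's theorem and \eqref{tails}, the resulting error, measured as on the left of \eqref{planch}, has norm at most
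\[
\frac{C\eta}{\ell\Delta}\big(\norm{v_{xxx}}_h+\lambda^2\norm{v_x}_h\big)\les\tau^{-1}\norm v_h .
\]
Next expand $\partial_y^3=-i\xi^3-3\xi^2D+3i\xi D^2+D^3$. Using $\Delta+\Delta^3\les\lambda\Delta^2=\tau^{-1}$, we get
\begin{equation}\label{V}
V_t-i\xi^3\tilde aV-3\xi^2\tilde aDV=\T_\varphi(F_1+F_2+F_3)+E,
\end{equation}
where $\sum_B\norm{\omega E}_{L^2(B^*\times\Xi)}^2\les\tau^{-2}\norm v_h^2$ at each time.

Put $V^j=\Pi_jV$. By \eqref{proj},
\[
\Pi_j\tilde aDV=\alpha_jDV^j+O\big(\eta|DV|+\ell^{-1}|V|\big),
\]
and $\lambda^2\eta\Delta=\lambda^2\ell^{-1}=\tau^{-1}$. When we apply $\Pi_j$ to \eqref{V}, the terms $-i\xi^3\tilde aV^j$ and $3i\xi^3\alpha_jV^j$ do not change $|V^j|$, because $\tilde a$ is real symmetric. Thus
\begin{equation}\label{transport}
\big|(\dt-3\xi^2\alpha_j\partial_y)|V^j|\big|\les\mathcal E+|\T_\varphi F_3|,
\end{equation}
where
\[
\mathcal E=|E|+\tau^{-1}\big(|V|+|\T_{\varphi'}v|\big)+|\T_\varphi F_1|+|\T_\varphi F_2| .
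\]

Let $\gamma_j(t)$ be the integral of $3\alpha_j$ from the left endpoint of $I'$ to $t$. For $c$ small, $\xi^2\gamma_j\le\ell/16$ on $\Xi\times I'$. For $y$ within $\ell/8$ of $B$, integration of \eqref{transport} gives
\[
\sup_{t\in I'}|V^j(y-\xi^2\gamma_j(t),\xi,t)|\les\M_j'(y,\xi)+\M_j''(y,\xi).
\]
Here $\M_j'$ is the time average of $|V|$ along the curve plus the integral of $\mathcal E$ along it. If $T<c\tau/2$, we use the initial value of $|V|$ instead of the average. The function $\M_j''$ is the integral of $|\T_\varphi F_3|$ along the curve. Both are set to zero for other $y$.

Let $\mathcal Q$ be the sum of the first three terms in the parentheses in Theorem \ref{thm:max}. Use the smoothing part of the $X_\lambda$ norm for $|x|\le\lambda^2$ and the energy part for $|x|\ge\lambda^2$. This gives
\[
\int_I\norm v_h^2\,dt\les h\lambda^{-2}\mathcal Q^2,\qquad\text{and also}\qquad\int_I\norm{F_2}_h^2\,dt\les\lambda^4h^{-2\kappa}\mathcal Q^2 .
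\]
By \eqref{planch}, Minkowski's inequality and Cauchy--Schwarz in time,
\begin{equation}\label{M1}
\sum_{B,I',j}\norm{\omega\M_j'}_{L^2}^2\les\big(\tau^{-1}h\lambda^{-2}+\tau\lambda^4h^{-2\kappa}+1\big)\mathcal Q^2\les\lambda h^{1/2-\kappa}\mathcal Q^2 .
\end{equation}

The term $\M_j''$ occurs only in Case I. Parametrize the curves by position instead of time. Their speed is comparable to $\lambda^2$, so Minkowski's inequality gives
\[
\norm{\M_j''}_{L^2}\les\lambda^{-1}\int_{B^*}\norm{\T_\varphi F_3(y,\cdot,\cdot)}_{L^2(\R\times I')}\,dy .
\]
Since $\Delta\ge1$, Plancherel's theorem bounds $\int_\R\norm{\T_\varphi F_3(y,\cdot,\cdot)}_{L^2(\R\times I)}\,dy$ by $C\norm{F_3}_{\ell^1L^2}$. Hence
\begin{equation}\label{M2}
\sum_B\Big(\sum_{I',j}\norm{\M_j''}_{L^2}^2\Big)^{1/2}\les\lambda^{-1}\norm{F_3}_{\ell^1L^2}.
\end{equation}

\emph{Step 4: overlap of tubes.} Choose a smooth $\psi$ supported in $[-\frac1{16},\frac1{16}]$ with $2\pi\int\varphi\psi=1$. Fourier inversion gives
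\[
v(x,t)=\Delta^{1/2}\iint V(y,\xi,t)e^{i\xi(x-y)}\psi(\Delta(x-y))\,d\xi\,dy .
\]
On $B\times I'$ we therefore have $|v|\les v'+v''$, where
\[
v'=\sum_j\Delta^{1/2}\int_{\mathsf T_j(x,t)}\M_j',\qquad
\mathsf T_j(x,t)=\{(y,\xi)\in\R\times\Xi:|y-\xi^2\gamma_j(t)-x|\le\Delta^{-1}\},
\]
and $v''$ is defined in the same way from $\M_j''$. We claim that
\begin{equation}\label{overlap}
\Delta\,|\mathsf T_j(x,t)\cap\mathsf T_j(x_1,t_1)|\les\frac\lambda{1+\Delta|x-x_1|}.
\end{equation}
This is clear if $|x-x_1|\le4/\Delta$. Otherwise, a point of the intersection satisfies
\[
|x-x_1+\xi^2(\gamma_j(t)-\gamma_j(t_1))|\le2/\Delta .
\]
This forces $|\gamma_j(t)-\gamma_j(t_1)|\gtrsim|x-x_1|/\lambda^2$. It then confines $\xi$ to a set of measure $O(\lambda/(\Delta|x-x_1|))$, which proves \eqref{overlap}.

Choose one point $(x_q,t_q)$ in $[q,q+1]\times I'$ for each unit interval of $B$. By \eqref{overlap}, the Gram matrix of the functions $\Delta^{1/2}\mathbf 1_{\mathsf T_j(x_q,t_q)}$ has row sums $O(\lambda+\Theta^{1/2}\log\lambda)$. Schur's test gives
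\begin{equation}\label{box}
\sum_{[q,q+1]\subset B}\ \sup_{[q,q+1]\times I'}|v'|^2\les(\lambda+\Theta^{1/2}\log\lambda)\sum_j\norm{\M_j'}_{L^2}^2 .
\end{equation}
The same holds for $v''$ and $\M_j''$.

\emph{Step 5: summation.} By \eqref{M1} and \eqref{box},
\begin{align*}
\norm{\h^{1/2}\omega v'}_{\ell^2L^\infty}^2
&\les\sum_{h\le\lambda^2}\big(\lambda^2h^{3/2-\kappa}+\lambda h^{7/4-\kappa/2}\log\lambda\big)\mathcal Q^2\\
&\les\lambda^{9/2-\kappa}(\log\lambda)\mathcal Q^2 .
\end{align*}
As the weight has order $s$, we have $\int\h^{-1}\omega^{-2}\les\lambda^{-2s}\log\lambda$. In Case II we also have $\jap x\les\lambda^{1-s}\h^{1/2}\omega$. Hence $N_\lambda(v')\les\lambda^{s_*-s}(\log\lambda)\mathcal Q$.

In Case I each $B$ contains $O(\lambda)$ unit intervals, and $\Theta^{1/2}\le\lambda$. Use Cauchy--Schwarz on each $B$, then \eqref{box} and \eqref{M2}, and sum over the $O(\log\lambda)$ values of $h$. This gives $\norm{v''}_{\ell^1L^\infty}\les(\log\lambda)^2\norm{F_3}_{\ell^1L^2}$, which is the remaining term. \qed

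\section{Uniform estimates for the nonlinear problem}\label{sec:unif}

Fix Case I or Case II, with $s_*<s<J-3$, and a bound $R$ for the data. Put
\[
\epsilon=\min\Big(\frac12,\frac{s-s_*}3\Big),\qquad\N(u)=\sup_\lambda\lambda^\epsilon N_\lambda(u_\lambda).
\]
If $g(x)$ has frequencies at most $2\lambda$, the Bernstein and Cauchy--Schwarz inequalities give
\begin{equation}\label{bern}
N_\lambda(g)\le C_0\lambda^{9/2-s}\norm{\omega_\lambda g}_{L^2}\le C_0\lambda^{-\epsilon}\norm{\omega_\lambda g}_{L^2}.
\end{equation}
We set $M=C_0R+2$. The bound $\N(u)\le M$ implies \eqref{class}, and it confines $(u,u_x,u_{xx})$ to a fixed bounded set. Compose the components of $z$ in the coefficients with a bounded smooth function that is the identity on a large interval. This does not change the equation for such $u$. By (NL1) and (NL2), we may then assume that $a\ge\nu>0$ for all $(x,z)$ and $0\le t\le T_0$, where $0<T_0\le\frac12$. From now on $T\le T_0$, and implicit constants may depend on $M$.

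\subsection{Preliminary estimates}
Let $Z(u)=(u,u_x,u_{xx},u_{xxx})$, and write \eqref{eq} as $u_t+\F(x,t,Z(u))=f$. Denote by $\F_k$ the derivative of $\F$ in the argument $\dx^ku$, so that $\F_3=a$. Put
\begin{gather*}
A_k=\F_k(x,t,Z(u)),\qquad a^0_k=\F_k(x,t,0),\\
n^k_\mu=\int_0^1\F_k\big(x,t,Z(u_{<\mu}+\theta u_\mu)\big)\,d\theta-a_k^0,
\end{gather*}
where $u_{<\mu}=\sum_{\mu'<\mu}u_{\mu'}$. Note that $(a^0_0,\dots,a^0_3)=(d^0,c^0,b^0,a^0)$. Meyer's telescoping series \cite{Mey} reads
\begin{equation}\label{tele}
\F(x,t,Z(u))=\sum_\mu\sum_{k=0}^3(a^0_k+n^k_\mu)\dx^ku_\mu .
\end{equation}

\begin{lemma}\label{lem:coef}
If $\N(u)\le M$, then $L=\sum A_k\dx^k$ satisfies (L1) and (L2). Moreover, for $0\le k\le3$,
\begin{align}
\mu^k\norm{a^0_k+n^k_\mu-A_k}_{\ell^1L^\infty}&\les\mu^{2-\epsilon},\label{n1}\\
\mu^k\norm{\dx^jn^k_\mu}_{\ell^1L^\infty}&\les\mu^{j+2-\epsilon},\qquad2\le j\le J-2,\label{n2}\\
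\mu^k\norm{\dx^jn^k_\mu}_*&\les\mu^{j+3},\qquad\ \ \ 0\le j\le J-2.\label{n3}
\end{align}
\end{lemma}

\begin{proof}
We have $|A_k-a^0_k|+|\dx A_3-\dx a^0|\les|Z(u)|$. By (NL3), condition (L2) holds with
\begin{equation}\label{rho}
\rho(x)=\jap x^{-2\delta}+\sum_q\jap{x-q}^{-2}\norm{Z(u)}_{L^\infty([q,q+1]\times I)}.
\end{equation}

Let $\hat u$ denote $u_{<\mu}+\theta u_\mu$ in this proof. The bound on $\N(u)$ gives
\begin{gather*}
\norm{\dx^i(u-\hat u)}_{\ell^1L^\infty}\les\mu^{i-3-\epsilon}\quad(i\le3),\\
\norm{\dx^i\hat u}_{\ell^1L^\infty}\les\max(1,\mu^{i-3-\epsilon}),\qquad\norm{\dx^i\hat u}_*\les\max(1,\mu^{i-2}).
\end{gather*}
The first of these implies \eqref{n1}, because $\F_3$ does not depend on $u_{xxx}$.

By the chain rule, $\dx^jn^k_\mu$ is a sum of a term $O(|Z(\hat u)|)$ and of products of factors $\dx^{j_i}Z(\hat u)$ with bounded coefficients, where $j_i\ge1$ and $\sum j_i\le j$. If $k=3$, only the first three components of $Z$ occur. Estimate one factor in $\ell^1L^\infty$, or in $\norm\cdot_*$, and the others in $L^\infty$. For $j\ge2$ the $\ell^1L^\infty$ norm is $O(\mu^{j-\epsilon})$ if $k\le2$, and $O(\mu^{j-1-\epsilon})$ if $k=3$. For $j\ge0$ the norm $\norm\cdot_*$ is $O(\mu^{j+1})$ and $O(\mu^j)$ respectively.
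\end{proof}

\subsection{Adapting the linear estimates}
If $\mu\not\sim\lambda$ and $\Lambda=\max(\lambda,\mu)$, then
\begin{equation}\label{sep}
P_\lambda(g\,\dx^ku_\mu)=P_\lambda\big((P_{>\Lambda/16}g)\,\dx^ku_\mu\big).
\end{equation}
In each of the norms $L^\infty$, $\ell^1L^\infty$ and $\norm\cdot_*$ we have $\norm{P_{>\Lambda/16}g}\les\Lambda^{-j}\norm{\dx^jg}$.

The next proposition applies to an arbitrary weight, which need not be the one fixed above.

\begin{proposition}\label{prop:energy}
Let $u\in L^\infty H^4$ solve \eqref{eq} with $\N(u)\le M$. Then, for every weight $\omega$,
\begin{gather}
\norm u_X\les\norm{u_0}_{H_\omega}+\norm f_{L^1H_\omega},\label{energy}\\
\norm{\omega_\lambda P_\lambda\F(x,t,Z(u))}_{L^1L^2}\les T^{1/2}\lambda^3\norm u_X .\label{short}
\end{gather}
\end{proposition}

\begin{proof}
Assume first that $\norm u_X<\infty$. By \eqref{tele}, $P_\lambda\F=P_\lambda L\tilde u_\lambda+\mathcal R_\lambda$, where
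\[
\mathcal R_\lambda=\sum_{\mu\sim\lambda,\,k}P_\lambda\big((a^0_k+n^k_\mu-A_k)\dx^ku_\mu\big)+\sum_{\mu\not\sim\lambda,\,k}P_\lambda\big((a^0_k+n^k_\mu)\dx^ku_\mu\big).
\]
Let $\mathcal R^0_\lambda$ be the part of the second sum that contains $a^0_k$, and let $\mathcal R^1_\lambda=\mathcal R_\lambda-\mathcal R^0_\lambda$. Put
\[
k_{\lambda\mu}=(\mu/\lambda)^{J-2-r_2}\quad(\mu\le\lambda),\qquad k_{\lambda\mu}=(\lambda/\mu)^{r_1-1}\quad(\mu>\lambda).
\]
By \eqref{weight}, $\omega_\lambda/\omega_\mu$ is at most $(\lambda/\mu)^{r_2}$ for $\mu\le\lambda$, and at most $(\lambda/\mu)^{r_1}$ for $\mu>\lambda$.

Apply \eqref{sep} with $J$ derivatives of $a^0_k$. This gives
\begin{equation}\label{R0}
\norm{\omega_\lambda\mathcal R^0_\lambda}_{L^\infty L^2}\les\sum_\mu k_{\lambda\mu}\norm{u_\mu}_{X_\mu}.
\end{equation}
In $\mathcal R^1_\lambda$ we place the coefficient in $\ell^1L^\infty$, and use $\norm{\omega_\mu\dx^ku_\mu}_{\ell^\infty L^2}\les\mu^{k-1}\norm{u_\mu}_{X_\mu}$. By \eqref{n1}, and by \eqref{sep} and \eqref{n2} with $j=J-2$, the term of frequency $\mu$ has weighted $\ell^1L^2$ norm at most
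\[
C\min\big(1,(\mu/\lambda)^{J-2}\big)\,\mu^{1-\epsilon}\norm{\omega_\lambda/\omega_\mu}_{L^\infty}\norm{u_\mu}_{X_\mu}.
\]
Therefore
\begin{equation}\label{R1}
\norm{\omega_\lambda\mathcal R^1_\lambda}_{\ell^1L^2}\les\lambda^{1-\epsilon}\sum_\mu k_{\lambda\mu}\norm{u_\mu}_{X_\mu}.
\end{equation}

Since $\norm g_{L^1L^2}\le T^{1/2}\norm g_{\ell^1L^2}$, the estimates \eqref{R0} and \eqref{R1} prove \eqref{short}. As $\lambda^{-\epsilon}\min(1,T^{1/2}\lambda)\le T^{\epsilon/2}$, they also give, by Schur's test,
\[
\sum_\lambda\norm{\mathcal R_\lambda}_{Y_\lambda}^2\les T^\epsilon\norm u_X^2 .
\]
Theorem \ref{thm:lin}(b), with $G_\lambda=f_\lambda-\mathcal R_\lambda$, now yields \eqref{energy} for small $T$. For any $T\le T_0$ we subdivide $I$ into a bounded number of intervals.

Finally we remove the assumption $\norm u_X<\infty$. The functions $(\omega_\lambda^{-1}+\Lambda^{-1}\lambda^{-2})^{-1}$ form a weight, with constants independent of $\Lambda$. The corresponding $X$ norm of $u\in L^\infty H^4$ is finite. Apply the estimate to this weight and let $\Lambda\to\infty$.
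\end{proof}

We return to the weight of order $s$ fixed in Case I or II.

\begin{proposition}\label{prop:max}
Let $u$ be as in Proposition \ref{prop:energy}, and let $\lambda\ge2$. Then
\[
N_\lambda(u_\lambda)\les\lambda^{-2\epsilon}\big(\norm{u_0}_{H_\omega}+\norm f_{L^1H_\omega}\big).
\]
\end{proposition}

\begin{proof}
By \eqref{tele},
\[
(\dt+a^0\dx^3+\cs\dx)u_\lambda=f_\lambda-H^0_\lambda-\mathcal R^0_\lambda-F,\qquad F=\sum_{\mu,k}P_\lambda(n^k_\mu\dx^ku_\mu).
\]
Here $H^0_\lambda$ is the expression $H_\lambda$ formed with the coefficients $a^0_k$. It satisfies \eqref{H} with $\rho=\jap x^{-2\delta}$. In both cases $\jap x^{\kappa-2\delta}\in L^2$ and $\h^\kappa\le\lambda^2$. So \eqref{H} and \eqref{R0} give
\[
\norm{\h^\kappa\omega_\lambda(H^0_\lambda+\mathcal R^0_\lambda)}_{L^2L^2}\les\lambda^2\norm u_X .
\]

Next, $\norm{\dx^ku_\mu}_{\ell^\infty L^2}\les\mu^{k-1-s}\norm u_X$. Use \eqref{n3} with $j=0$ for $\mu\ge\lambda/8$, and use \eqref{sep} and \eqref{n3} with $j=J-2$ for $\mu<\lambda/8$. We find that $\norm F_{\ell^1L^2}$ in Case I, and $\norm{\jap xF}_{L^2L^2}$ in Case II, is at most
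\[
C\sum_\mu\min\big(1,(\mu/\lambda)^{J-2}\big)\mu^{2-s}\norm u_X\les\lambda^{2-s}\norm u_X .
\]

Apply Theorem \ref{thm:max} with $F_1=f_\lambda$. In Case I take $F_3=-F$. In Case II include $-F$ in $F_2$, noting that $\h\omega_\lambda\approx\lambda^s\jap x$. The conclusion follows from \eqref{energy} and $s-s_*\ge3\epsilon$.
\end{proof}

\subsection{Uniform estimate}
We call a solution \emph{regular} if $u_0\in\mathscr S$, $f\in C_t\mathscr S$ and $u\in L^\infty H^{8,2}$.

\begin{theorem}\label{thm:unif}
There is $T_1\in(0,T_0]$, depending only on $R$, $s$ and the constants of the weight and of the coefficients, with the following property. Every regular solution on $[0,T]$, $T\le T_1$, with $\norm{u_0}_{H_\omega}+\norm f_{L^1H_\omega}\le R$ satisfies $\N(u)\le M$.
\end{theorem}

\begin{proof}
For a regular solution the equation gives $\jap xu_t\in L^\infty H^8$. Hence $\N(u)$, computed on $[0,T']$, is a continuous function of $T'$. At $T'=0$ it is at most $C_0R$, by \eqref{bern}.

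Suppose that $\N(u)\le M$ on $[0,T']$. Integrate the equation for $u_\lambda$ in time, and use \eqref{bern}, \eqref{energy} and \eqref{short}. We get
\[
\lambda^\epsilon N_\lambda(u_\lambda)\le C_0R+C(M)RT_1^{1/2}\lambda^4 .
\]
By Proposition \ref{prop:max}, the left side is at most $1$ once $\lambda$ exceeds some $\Lambda(M,R)$. Choose $T_1$ so that $C(M)RT_1^{1/2}\Lambda^4\le1$. Then $\N(u)\le M-1$ on $[0,T']$, and the theorem follows by continuity.
\end{proof}

\section{Removing the regularization}\label{sec:lim}

We first prove well-posedness in $H_\omega$, in Cases I and II. The choice $\omega_\lambda=\lambda^s\jap{x/\lambda^2}^m$ gives the assertions of Theorem \ref{thm:main} about $H^s_m$. The space $l^1H^s$ is treated at the end.

\subsection{Uniqueness}
Let $u,u'\in L^\infty H^4$ be solutions satisfying \eqref{class}, with forcing terms $f,f'$. Suppose that $a\ge\nu$ along $u$. Put $U=(u,u_x,u_{xx})$, and define $U'$ likewise. Then $v=u-u'$ solves $v_t+Lv=f-f'$, where
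\[
A_3=a(x,t,U),\qquad A_k=\int_0^1\F_k\big(x,t,U'+\theta(U-U'),u'_{xxx}\big)\,d\theta\quad(k\le2).
\]
Condition (L2) holds with the sum of the functions \eqref{rho} for $u$ and $u'$. Theorem \ref{thm:lin}(a) gives
\begin{equation}\label{diff}
\norm{u-u'}_{L^\infty H^1}\les\norm{u(0)-u'(0)}_{H^1}+\norm{f-f'}_{L^1H^1}.
\end{equation}
This proves uniqueness. The constant is uniform when $\N(u),\N(u')\le M$.

\subsection{Regularization of the data and coefficients}
We use the following special case of \cite[Theorem 1.1]{Akh}.

\begin{quote}
Assume (NL1) and (NL2) with $J\ge19$, and suppose that $\dx a^0$, $b^0$ and $c^\dagger$ vanish for large $|x|$. If $u_0\in H^{8,2}$ and $f\in C_t\mathscr S$, then \eqref{eq} has a solution in $C([0,T];H^{8,2})$ for some $T>0$.
\end{quote}

Let $\chi\in C_0^\infty$ equal $1$ on $[-1,1]$, and put $\chi_l=\chi(x/l)$. Replace $a,b,c$ by
\[
a-(1-\chi_l)(a^0-a_{\operatorname{sgn}x}),\qquad b-(1-\chi_l)b^0,\qquad c-(1-\chi_l)c^\dagger .
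\]
We have $|\dt^i(a^0-a_{\operatorname{sgn}x})|\les\jap x^{1-2\delta}$ for $i\le1$. For large $l$ the new coefficients therefore satisfy our assumptions uniformly, with $\nu/2$ in place of $\nu$. They have the same $a_\pm$ and $\cs$ as before, and the quoted theorem applies to them.

Replace $u_0$ by the Schwartz function $\sum_{\lambda\le l}\sum_{\mu\sim\lambda}P_\mu(\chi_lP_\lambda u_0)$. Treat $f$ in the same way, and mollify it in time. The new data converge in $H_\omega\times L^1H_\omega$, so their norm is less than $R$ for large $l$.

We claim that each regularized problem has a regular solution $u^{(l)}$ on $[0,T_1]$. By \eqref{diff}, regular solutions agree wherever they are both defined. Let $T^*\le T_1$ be the supremum of their times of existence. Theorem \ref{thm:unif} gives $\N(u^{(l)})\le M$ up to time $T^*$. Apply \eqref{energy} with the weights of $H^{14}_0$, $H^{13}_1$ and $H^{12}_2$. It shows that $u^{(l)}$ is bounded in $H^{8,2}$ on $[0,T^*)$. So $u^{(l)}$ has a limit in $L^2$ at time $T^*$, and this limit lies in $H^{8,2}$. If $T^*<T_1$, we apply the quoted theorem with initial time $T^*$, extending the translated coefficients to $[-1,1]$ by a cutoff in time. This continues the solution and gives a contradiction.

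The solutions $u^{(l)}$ are bounded in $L^\infty H^s$ by \eqref{energy}, and $\dt u^{(l)}-f^{(l)}$ is bounded in $L^\infty H^1$. By the Arzel\`a--Ascoli theorem, a subsequence converges in $C([0,T_1];H^4_{\rm loc})$ to a solution $u$ of \eqref{eq}. Each $P_\lambda u^{(l)}$ converges locally uniformly. Fatou's lemma then gives $u\in L^\infty H^s$ and $\N(u)\le M$, and hence \eqref{class}.

\subsection{Time continuity and continuous dependence}
Let $\omega'$ be any weight such that the data lie in $H_{\omega'}\times L^1H_{\omega'}$. By \eqref{energy}, the series $\sum\norm{\omega'_\lambda u_\lambda}_{L^\infty L^2}^2$ converges. By \eqref{short}, each $\omega'_\lambda u_\lambda$ is continuous in time with values in $L^2$. Thus $u\in C([0,T_1];H_{\omega'})$. This proves both the existence statement and the persistence statement.

Now let $(u_0^k,f^k)\to(u_0,f)$ in $H_\omega\times L^1H_\omega$, all with norm less than $R$. Put $y(x,\lambda)=(\lambda^4+x^2)^{1/2}$. The part of the norm of the data that comes from $\{y(x,\lambda)\ge Y\}$ tends to zero as $Y\to\infty$, uniformly in $k$. So there is a smooth function $e(y)\ge1$, increasing to infinity, such that the data are bounded in the norms defined by
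\[
\omega'_\lambda(x)=e(y(x,\lambda))\,\omega_\lambda(x).
\]
We may take $e$ to grow so slowly that $(|ye'|+|y^2e''|)/e$ is as small as we please. Then $\omega'$ is a weight.

Apply \eqref{energy} with $\omega'$. The part of $\norm{u^k-u}_{L^\infty H_\omega}$ that comes from $\{y\ge Y\}$ is then $O(1/e(Y))$, uniformly in $k$. The set $\{y<Y\}$ involves only finitely many $\lambda$ and bounded $x$, so the remaining part tends to zero by \eqref{diff}. Hence $u^k\to u$ in $C([0,T_1];H_\omega)$.

\subsection{The translation invariant spaces}
By Cauchy--Schwarz, $\norm g_{l^1H^s}\les\norm g_{H_\omega}$ for every weight of order $s$. The following converse lets us choose the weight to fit the data.

\begin{lemma}\label{lem:l1}
Let $5<s<J-3$ and $\sum_k\norm{g^k}_{l^1H^s}\le R$. There is a weight $\omega$ of order $s$, with constants depending only on $s$, such that $\sum_k\norm{g^k}_{H_\omega}^2\le2R^2$.
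\end{lemma}

\begin{proof}
Put $p_{\mu,i}=\sum_k\norm{P_\mu g^k}_{L^2([i\mu^2,(i+1)\mu^2])}$ and $p_\mu=\sum_ip_{\mu,i}$. By Minkowski's inequality, $\sum\mu^{2s}p_\mu^2\le R^2$. Write $p_{\mu,i}=p_\mu w_{\mu,i}$ with $w_{\mu,i}\ge0$ and $\sum_iw_{\mu,i}=1$. With $K_L(x)=L^{-1}\jap{x/L}^{-2}$, define
\[
\omega_\lambda(x)^{-2}=\lambda^{2-2s}\sum_{\mu,i}\min\Big(\frac\lambda\mu,\frac\mu\lambda\Big)\,w_{\mu,i}\,K_{\max(\lambda,\mu)^2}(x-i\mu^2).
\]
Then $\omega_\lambda^{-2}\le3\lambda^{-2s}$ and $\int\omega_\lambda^{-2}\le3\pi\lambda^{2-2s}$. The first line of \eqref{weight} follows from the corresponding bounds for $K_L$ with $L\ge\lambda^2$. Since $\frac14\le K_{4L}/K_L\le4$, the second line holds with $r_1=s-\frac52$ and $r_2=s+\frac12$.

On $[i\lambda^2,(i+1)\lambda^2]$ we have $\omega_\lambda^{-2}\ge\frac12\lambda^{-2s}w_{\lambda,i}$. Therefore
\[
\sum_k\norm{\omega_\lambda P_\lambda g^k}_{L^2}^2\le2\lambda^{2s}\sum_{i:\,w_{\lambda,i}>0}\frac{p_{\lambda,i}^2}{w_{\lambda,i}}=2\lambda^{2s}p_\lambda^2 .
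\]
Summing over $\lambda$ proves the lemma.
\end{proof}

Let $f=0$ and $\norm{u_0}_{l^1H^s}<R$. By Lemma \ref{lem:l1} and Case I, there is a solution in $C_tH_\omega\subset C_tl^1H^s$, on a time interval that depends only on $R$, $s$ and the coefficients. By uniqueness it does not depend on the choice of $\omega$.

If $u_0^k\to u_0$ in $l^1H^s$, pass to a subsequence with $\sum_k\norm{u^k_0-u_0}_{l^1H^s}\le R$. Apply the lemma to the family consisting of $u_0$ and these differences. It gives a single weight for which $u^k_0\to u_0$ in $H_\omega$. So the solutions converge in $C_tH_\omega$, and hence in $C_tl^1H^s$. Every subsequence has a further subsequence of this kind, so the flow map is continuous. This completes the proof of Theorem \ref{thm:main}. \qed

\end{document}
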